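\documentclass{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\triv}{\mathrm{triv}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\KZ}{KZ}
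\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\val}{val}

\begin{document}

\title[Existence of finite-dimensional representations]
{Existence of finite-dimensional representations of the rational
Cherednik algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the rational Cherednik algebra of a finite Coxeter group
has a nonzero finite-dimensional module exactly when the relative norms
of $1$ from the proper parabolic subalgebras generate a proper ideal of
the Hecke algebra. This gives finitely many explicit equations for the
multiplicities concerned, which we solve for constant multiplicities on
Weyl groups and in types $\mathsf B_n$ and $\mathsf D_n$.
\end{abstract}

\maketitle

\section{Introduction and notation}
\label{sec1}

Let $W$ be a finite Coxeter group of rank $\ell\ge1$, with set of simple
reflections $S$, positive roots $R^+$ and complexified reflection
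representation $\fa$. Let $k$ be a $W$-invariant complex function on the
reflections $r_\alpha$. The rational Cherednik algebra $\cH=\cH(k)$ is
generated, inside $\End_\C\C[\fa]$, by $\C[\fa]$, $W$ and the Dunkl
operators
$$
\partial_y+\sum_{\alpha\in R^+}k_\alpha
\frac{\langle\alpha,y\rangle}{\alpha}(1-r_\alpha),\qquad y\in\fa .
$$
For $\chi\in\Irr W$ we write $M(\chi)$ for the Verma module of lowest
weight $\chi$ and $L(\chi)$ for its simple quotient. We put
$b_\chi=\frac\ell2+\sum_{\alpha\in R^+}k_\alpha\chi(r_\alpha)/\chi(1)$.

Take indeterminates $v_s$, $s\in S$, equal for conjugate reflections, and
put $q_s=v_s^2$. The generic Hecke algebra over $\C[v_s^{\pm1}]$ has its
usual basis $(T_w)_{w\in W}$, with $(T_s-q_s)(T_s+1)=0$. It is split
semisimple over $\C(v_s)$, and its irreducible characters $\chi_v$ take
values in $\C[v_s^{\pm1}]$. The \emph{Schur elements} $c_\chi$ are defined
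by $\sum_\chi\chi_v(T_w)/c_\chi=\delta_{w,1}$; they are explicitly known
Laurent polynomials \cite[Chapters~7--11]{GP}. For $J\subset S$, let $W_J$
be the subgroup generated by $J$, and $W^J$ the set of shortest
representatives of $W/W_J$. Set
\begin{equation}\label{eq11}
N_J=\sum_{w\in W^J}q_w^{-1}T_wT_{w^{-1}},\qquad
P_{\chi,J}=\sum_{\psi\in\Irr W_J}
\langle\chi|_{W_J},\psi\rangle\,\frac{c_\chi}{c_\psi},
\end{equation}
where $q_w$ is the product of the $q_s$ along a reduced word for $w$. We
shall see that $P_{\chi,J}$ is a Laurent polynomial. Its value at
$v_s=e^{-\pi ik_s}$ is denoted by $P_{\chi,J}(k)$, and the Hecke algebra
specialized at that point by $\sH(k)$.

Dez\'el\'ee \cite{De} proved that $L(\chi)$ is finite-dimensional if and
only if a power of the invariant quadratic form kills its lowest weight
space. Each exponent gives a system of polynomial equations in $k$, whose
number and degrees grow with the exponent. Since then the
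finite-dimensional simple modules have been classified or counted one type
at a time: see \cite{BEG} for type $\mathsf A$, \cite{Ch} for dihedral
groups, \cite{SV} for wreath products, and \cite{LS} and its references
for the exceptional types. Uniform criteria are known for $L(\triv)$
\cite{VV,E,GJ} and for blocks of defect one \cite{R}, and \cite{GGJL}
gives a uniform necessary condition for any $\chi$. We obtain a uniform
necessary and sufficient condition, in closed form, for the existence of
an arbitrary finite-dimensional module.

\begin{thm}\label{thm11}
For every $W$ and every $k$ the following are equivalent:
\begin{enumerate}
\item[(i)] $\cH(k)$ has a nonzero finite-dimensional module;
\item[(ii)] there is $\chi\in\Irr W$ such that $P_{\chi,J}(k)=0$ for all
$J\subsetneq S$;
\item[(iii)] the $N_J$, $J\subsetneq S$, generate a proper ideal of
$\sH(k)$.
\end{enumerate}
\end{thm}

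Sections~\ref{sec2} and~\ref{sec3} are preparatory, and
Section~\ref{sec4} contains the main argument. In Section~\ref{sec5} we
deduce that the simple modules of each block of category $\cO$ have a
smallest support, which the $P_{\chi,J}$ compute (Theorem~\ref{thm51}).
For Weyl groups and constant $k$ we express the answer by cuspidal
unipotent characters (Theorem~\ref{thm54}). This extends to all blocks the
theorem of \cite{VV} on regular elliptic numbers. Section~\ref{sec6} gives
examples. The criterion names a finite-dimensional $L(\chi)$ in every
block that contains one, but it does not list all of them.

The closest earlier work is that of Griffeth and Juteau \cite{GJ}. They
relate supports to relative projectivity over the Hecke algebra, and obtain
a scalar test when the Hecke module attached to the projective cover has
dimension one. Proposition~\ref{prop42} shows that a scalar test survives,
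in any dimension, for a suitable projective module in every block.
Vertices of blocks in type $\mathsf A$ were studied from this point of view
by Norton \cite{N}.

\section{Properties of the Hecke algebra}
\label{sec2}

In this section $\sH$ is any specialization of the generic Hecke algebra,
and $\sH_J$ is its subalgebra attached to $J$. If $\varphi$ is an
$\sH_J$-linear map between $\sH$-modules, its \emph{relative norm}
$$
\Tr_J(\varphi)=\sum_{w\in W^J}q_w^{-1}\,T_w\,\varphi\,T_{w^{-1}}
$$
is $\sH$-linear. This construction is due to Hoefsmit and Scott; see
\cite{J}. In particular $N_J$ is central and acts as $\Tr_J(1)$. The next
lemma is the usual form of Higman's criterion.

\begin{lem}\label{lem21}
Let $Y$ be an $\sH$-module and $Y'=\sH\otimes_{\sH_J}Y$.

\noindent{\rm 1.} There are $\sH$-linear maps $\iota:Y\to Y'$ and
$m:Y'\to Y$ such that $\Tr_J(\varphi)=m\circ(1\otimes\varphi)\circ\iota$
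for all $\varphi\in\End_{\sH_J}Y$.

\noindent{\rm 2.} If $Y$ is isomorphic to a direct summand of $Y'$, then
$\Tr_J(\varphi)=1$ for some $\varphi\in\End_{\sH_J}Y$.
\end{lem}

\begin{proof}
1. Take for $m$ the action map, and for $\iota$ the relative norm of
$y\mapsto1\otimes y$.

2. Let $\theta$ be the projection of $Y'=\bigoplus_{w\in W^J}T_w\otimes Y$
onto $1\otimes Y$. It is $\sH_J$-linear, and
$\theta(T_{w^{-1}}T_{w'}\otimes y)=\delta_{w,w'}q_w\otimes y$ for
$w,w'\in W^J$. Hence $\Tr_J(\theta)=1$. If $i:Y\to Y'$ and $p:Y'\to Y$ are
$\sH$-linear and $pi=1$, then $\Tr_J(p\theta i)=1$.
\end{proof}

Suppose now that the base ring is a field $K$ over which all the $\sH_J$
are split semisimple. Let $V_\chi$ be the simple $\sH$-modules. For an
endomorphism $f$ of a finite-dimensional $\sH$-module $Y$, put
$$
\tau(f)=\sum_{\chi\in\Irr W}c_\chi^{-1}
\tr\bigl(f\mid\Hom_\sH(V_\chi,Y)\bigr).
$$
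Define $\tau_J$ in the same way for $\sH_J$-modules.

\begin{lem}\label{lem22}
We have $\tau(\Tr_J\varphi)=\tau_J(\varphi)$ for all
$\varphi\in\End_{\sH_J}Y$. In particular $N_J$ acts on $V_\chi$ by
$P_{\chi,J}$, so that $P_{\chi,J}=\chi_v(N_J)/\chi(1)$ is a Laurent
polynomial.
\end{lem}

\begin{proof}
By the Schur relations \cite[\S7.2]{GP}, the map
$\Tr_\emptyset:\End_KY\to\End_\sH Y$ is onto and
$\tau(\Tr_\emptyset g)=\tr g$. Applying this to $W_J$, we can write
$\varphi=\sum_{x\in W_J}q_x^{-1}T_xgT_{x^{-1}}$, with
$\tau_J(\varphi)=\tr g$. Since $T_{wx}=T_wT_x$ for $w\in W^J$ and
$x\in W_J$, we have $\Tr_J\varphi=\Tr_\emptyset g$. This proves the first
assertion. For the second, take $Y=V_\chi$ and $\varphi=1$.
\end{proof}

\section{Verma modules and projective modules over $\cH$}
\label{sec3}

From now on $\sH=\sH(k)$. Let $\Lambda=\C[[\eps]]$ and $K=\C((\eps))$,
with valuation $\val$. Fix a generic multiplicity $k'$, and let
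$\tilde\sH$ be the Hecke algebra over $\Lambda$ with
$v_s=e^{-\pi i(k_s+\eps k'_s)}$. Schur elements are regarded as nonzero
elements of $\Lambda$, and Lemma~\ref{lem22} applies over $K$. A
\emph{lattice} is a module over some $\tilde\sH_J$ that is free of finite
rank over $\Lambda$. Its extension to $K$ corresponds to a character of
$W_J$, which we call its character.

Let $\cO$ be the category $\cO$ of $\cH$, and $\cO_J$ that of $W_J$ acting
on $\fa/\fa^{W_J}$. Every finite-dimensional $\cH$-module lies in $\cO$.
We identify $K_0(\cO)$ with the group of virtual characters of $W$ by
$[M(\chi)]=\chi$, and likewise for $\cO_J$. We shall use the following
known facts.

\begin{prop}\label{prop31}
{\rm (a)} \cite[\S\S2--3]{GGOR} The category $\cO$ is a highest weight
category. Unless $b_\psi-b_\chi$ is a nonzero integer,
$\Ext^1(L(\chi),L(\psi))=0$. The composition factors $L(\psi)$ of the
radical of $M(\chi)$ satisfy $b_\psi-b_\chi\in\Z_{>0}$. For $X$ projective,
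$\dim\Hom(X,M)=\langle[X],[M]\rangle$.

\noindent{\rm (b)} \cite[\S3]{BE}, \cite[\S2]{S} There are exact biadjoint
functors $\Res_J:\cO\to\cO_J$ and $\Ind_J:\cO_J\to\cO$, which induce
restriction and induction of characters. A simple module $L$ has support
$W\fa^{W_J}$ for some $J$. Then $\Res_JL$ is finite-dimensional, and
$\Res_IL\ne0$ if and only if $W_I$ contains a conjugate of $W_J$.

\noindent{\rm (c)} \cite[\S5]{GGOR}, \cite[\S2]{S} There is an exact
functor $\KZ$ from $\cO$ to $\sH$-modules. It is fully faithful on
projective objects, and it commutes with restriction and induction up to
natural isomorphism.

\noindent{\rm (d)} \cite[\S5]{GGOR}, \cite[\S5.2]{R} For $X$ projective,
$\KZ X$ is the reduction modulo $\eps$ of a lattice of character $[X]$.
\qed
\end{prop}

The lattice in (d) is obtained by lifting $X$ to the category $\cO$ over
$\Lambda$ and applying $\KZ$ there. The functors in (b) preserve projective
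objects, since they have exact right adjoints. We call a subset $J$ as in
(b) a \emph{vertex} of $L$. The support of $L$ has dimension $\ell-|J|$,
so $L$ is finite-dimensional if and only if its vertex is $S$.

The next lemma belongs to the Harish-Chandra theory of \cite{LS}; we
include its short proof.

\begin{lem}\label{lem32}
If $J$ is a vertex of $L$, then $\Res_JL$ is semisimple, and its simple
summands are conjugate under the normalizer of $W_J$.
\end{lem}

\begin{proof}
Choose a simple submodule $L(\psi)$ of $\Res_JL$. By adjunction $L$ is a
quotient of $\Ind_JL(\psi)$, so $\Res_JL$ is a quotient of
$\Res_J\Ind_JL(\psi)$. As $L(\psi)$ is finite-dimensional, its class
restricts to zero on every proper parabolic subgroup of $W_J$. The Mackey
formula for characters therefore gives
$$
[\Res_J\Ind_JL(\psi)]=\textstyle\sum_{w\in N_W(W_J)/W_J}[L(\psi^w)].
$$
The numbers $b_{\psi^w}$ are all equal, so these simple modules have no
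extensions among themselves.
\end{proof}

\begin{lem}\label{lem33}
Let $X\in\cO$ be projective, $Y=\KZ X$, and $\tilde Y$ a lattice as in
Proposition~\ref{prop31}(d). Let $J\subset S$.

\noindent{\rm 1.} The reduction of $\End_{\tilde\sH_J}\tilde Y$ modulo
$\eps$ is $\End_{\sH_J}Y=\End(\Res_JX)$.

\noindent{\rm 2.} If $\tilde e\in\End_{\tilde\sH_J}\tilde Y$ is an
idempotent with reduction $e$, then $\tilde e\tilde Y$ has character
$[e\Res_JX]$.
\end{lem}

\begin{proof}
The homomorphisms between two lattices form a free $\Lambda$-module, whose
rank is the scalar product of their characters. Its reduction embeds in the
space of homomorphisms between the reduced modules. For
$\End_{\tilde\sH_J}\tilde Y$ this embedding is onto, because both sides
have dimension $\langle[\Res_JX],[\Res_JX]\rangle$. This proves 1.

Let $\xi$ be the character of $\tilde e\tilde Y$, and let $X'\in\cO_J$ be
projective. Using a lattice that lifts $\KZ X'$, we get
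$$
\langle[X'],\xi\rangle\le\dim\Hom(X',e\Res_JX)
=\langle[X'],[e\Res_JX]\rangle .
$$
The same inequality holds for $1-e$, and the sum of the two is an equality.
So each is an equality. The classes $[X']$ span $K_0(\cO_J)$, whence 2.
\end{proof}

\section{Irreducible $\cH$-modules and relative norms}
\label{sec4}

Fix a simple module $L\in\cO$ with projective cover $X$, and take $Y$ and
$\tilde Y$ as in Lemma~\ref{lem33}. By Proposition~\ref{prop31}(a),
$$
[X]=\textstyle\sum_\chi m_\chi\chi,\qquad m_\chi=[M(\chi):L].
$$
The algebra $\End X=\End_\sH Y$ is local. Let $\rho:\End X\to\C$ be its
residue map, that is, the action on $L$. For $J\subset S$ we study the
linear form
$$
\rho_J=\rho\circ\Tr_J:\End(\Res_JX)\longrightarrow\C .
$$

\begin{lem}\label{lem41}
{\rm 1.} If $m_\chi\ne0$, then $\rho_J(1)=P_{\chi,J}(k)$.

\noindent{\rm 2.} There is a morphism $g:\Res_JX\to\Res_JL$ such that
$g\varphi=0$ implies $\rho_J(\varphi)=0$.

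\noindent{\rm 3.} We have $\rho_J\ne0$ if and only if $\Res_JL\ne0$.
\end{lem}

\begin{proof}
1. The only eigenvalue of $N_J$ on $Y$ is $\rho_J(1)$. By
Lemma~\ref{lem22}, $P_{\chi,J}$ is a root of the characteristic polynomial
of $N_J$ on $\tilde Y$. Reduce modulo $\eps$.

2. The object $\Ind_J\Res_JX$ is projective. By
Proposition~\ref{prop31}(c), the factorization of Lemma~\ref{lem21}
therefore comes from a factorization
$\Tr_J\varphi=m\circ\Ind_J(\varphi)\circ\iota$ in $\cO$. Let $p:X\to L$ be
the projection, and let $g$ correspond to $pm$ under adjunction. Then
$g\varphi$ corresponds to $pm\circ\Ind_J(\varphi)$. If it vanishes, so does
$p\circ\Tr_J\varphi=\rho_J(\varphi)p$.

3. (Compare \cite[\S3.2]{GJ}.) If $\Res_JL=0$, then $g=0$. Otherwise
$$
\Hom(\Ind_J\Res_JX,L)=\Hom(\Res_JX,\Res_JL)\ne0 .
$$
Then $X$ is a summand of the projective object $\Ind_J\Res_JX$, and
Lemma~\ref{lem21} gives $\varphi$ with $\rho_J(\varphi)=1$.
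\end{proof}

We now give a condition under which $\rho_J$ is nonzero on the identity
itself. It says that the leading terms of $\sum m_\chi/c_\chi$ do not
cancel, and is analogous to Kn\"orr's condition on lattices over group
rings \cite{Kn}.

\begin{prop}\label{prop42}
Assume that there is $a\in K$ such that $a/c_\chi\in\Lambda$ whenever
$m_\chi\ne0$, and
\begin{equation}\label{eq41}
\textstyle\sum_\chi m_\chi\,a/c_\chi\equiv1\pmod\eps .
\end{equation}
Then $\rho_J(1)\ne0$ for every vertex $J$ of $L$.
\end{prop}

\begin{proof}
Let $\tilde f\in\End_{\tilde\sH}\tilde Y$ have reduction $f$. As
$f-\rho(f)$ is nilpotent, all eigenvalues of $\tilde f-\rho(f)$ have
positive valuation. Hence the trace of $\tilde f$ on
$\Hom(V_\chi,K\otimes\tilde Y)$ lies in $m_\chi\rho(f)+\eps\Lambda$. By
\eqref{eq41}, $a\tau(\tilde f)$ lies in $\Lambda$ and reduces to $\rho(f)$.

Put $\mathcal E=\End(\Res_JX)$. By Lemma~\ref{lem33}, every
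$\varphi\in\mathcal E$ has a lift $\tilde\varphi$. Taking
$\tilde f=\Tr_J\tilde\varphi$ and using Lemma~\ref{lem22}, we obtain
\begin{equation}\label{eq42}
\rho_J(\varphi)\equiv a\,\tau_J(\tilde\varphi)\pmod\eps .
\end{equation}
In particular $\rho_J(\varphi\varphi')=\rho_J(\varphi'\varphi)$.

An element of the radical of $\mathcal E$ maps the projective object
$\Res_JX$ into its radical. That radical is killed by $g$, because
$\Res_JL$ is semisimple (Lemma~\ref{lem32}). By Lemma~\ref{lem41}, $\rho_J$
is therefore a nonzero trace on $\mathcal E/\operatorname{rad}\mathcal E$,
which is a product of matrix algebras. Write $1=\sum e_i$, with $e_i$
primitive orthogonal idempotents of $\mathcal E$. It follows that
$\rho_J(e_i)\ne0$ for at least one $i$.

Each $X_i=e_i\Res_JX$ is an indecomposable projective object. Call $i$
relevant if the head of $X_i$ occurs in $\Res_JL$. If $i$ is not relevant,
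then $ge_i=0$ and so $\rho_J(e_i)=0$. For any $i$ we may lift $e_i$ to an
idempotent, since $\Lambda$ is complete. Then \eqref{eq42} and
Lemma~\ref{lem33} give
$$
\rho_J(e_i)\equiv a\sum_{\psi\in\Irr W_J}
\frac{\langle[X_i],\psi\rangle}{c_\psi}\pmod\eps .
$$
By Lemma~\ref{lem32}, the characters $[X_i]$ with $i$ relevant are
conjugate under $N_W(W_J)$. Modulo $W_J$, this group acts on $W_J$ by
permutations of $J$ that preserve the parameters, so $c_{\psi^w}=c_\psi$.
Thus $\rho_J(e_i)$ has the same value for all relevant $i$. This value is
nonzero, and $\rho_J(1)$ is a positive integer multiple of it.
\end{proof}

\section{Study of the finite-dimensional $L(\chi)$}
\label{sec5}

A \emph{block} is a class of the equivalence relation on $\Irr W$ generated
by $\chi\sim\psi$ if $[M(\chi):L(\psi)]\ne0$. By Lemma~\ref{lem41}(1),
$P_{\chi,J}(k)$ depends only on $J$ and on the block of $\chi$. Every block
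contains a character $\chi_0$ such that $M(\chi_0)$ is projective. Indeed,
if $b_{\chi_0}$ has minimal real part in the block, then $L(\chi_0)$ occurs
in no other Verma module.

\begin{thm}\label{thm51}
Let $B$ be a block and $\chi,\chi_0\in B$, with $M(\chi_0)$ projective.

\noindent{\rm 1.} The minimal subsets $J\subset S$ such that
$P_{\chi,J}(k)\ne0$ are exactly the vertices of $L(\chi_0)$. In particular
they are all conjugate.

\noindent{\rm 2.} For every $\psi\in B$, the support of $L(\psi)$ contains
that of $L(\chi_0)$.

\noindent{\rm 3.} The following are equivalent:
\begin{enumerate}
\item[(i)] $\dim L(\psi)<\infty$ for some $\psi\in B$;
\item[(ii)] $\dim L(\chi_0)<\infty$;
\item[(iii)] $P_{\chi,J}(k)=0$ for all $J\subsetneq S$.
\end{enumerate}
\end{thm}

\begin{proof}
The projective cover of $L(\chi_0)$ is $M(\chi_0)$, which satisfies
\eqref{eq41} with $a=c_{\chi_0}$. By Proposition~\ref{prop42} and
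Lemma~\ref{lem41}(1), $P_{\chi,J}(k)\ne0$ for every vertex $J$ of
$L(\chi_0)$. On the other hand, parts 1 and 3 of Lemma~\ref{lem41} give
\begin{equation}\label{eq51}
P_{\chi,I}(k)\ne0\ \Longrightarrow\
\Res_IL(\psi)\ne0\ \text{ for all }\psi\in B .
\end{equation}
Taking $\psi=\chi_0$, we see that any such $I$ contains a vertex of
$L(\chi_0)$. This proves~1. Taking for $I$ a vertex of $L(\chi_0)$
proves~2. Assertion~3 follows from 1 and~2.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm11}]
Theorem~\ref{thm51} shows that (i) and (ii) are equivalent. Condition (iii)
means that some simple $\sH$-module is killed by all the $N_J$, $J\ne S$.
The simple $\sH$-modules are the composition factors of the reductions of
lattices in the $V_\chi$. On those coming from $V_\chi$, the element $N_J$
acts by $P_{\chi,J}(k)$. So (iii) is equivalent to (ii).
\end{proof}

\begin{rem}\label{rem52}
The Coxeter presentation was used only in Section~\ref{sec2} and for the
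equality $c_{\psi^w}=c_\psi$. Suppose that $W$ is a complex reflection
group, that over $\Lambda$ the Hecke algebras of $W$ and of its parabolic
subgroups are symmetric with conjugation-invariant Schur elements, and that
the first is projective over the others. Then the same proof applies, with
$q_w^{-1}T_w$ and $T_{w^{-1}}$ replaced by dual bases of the resulting
Frobenius extension. We do not prove these assumptions for the exceptional
complex groups; a similar hypothesis is made in \cite{GJ}.
\end{rem}

\subsection*{The case $\chi=\triv$}
Put $p_J=\sum_{w\in W_J}q_w$. Then $P_{\triv,J}=p_S/p_J$. If all $k_\alpha$
are real and nonpositive, $M(\triv)$ is projective, and
Theorem~\ref{thm51}(1) recovers Etingof's description of the support of
$L(\triv)$ in this range \cite{E}. Theorem~\ref{thm51}(3) adds that the
whole block of $\triv$ has no finite-dimensional module when $L(\triv)$ is
infinite-dimensional.

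\subsection*{A finite-dimensional virtual character}
Proposition~\ref{prop42} also yields a closed formula for a nonzero
combination of finite-dimensional characters, whenever there is one.

\begin{prop}\label{prop53}
Let $B$ be a block, $\delta=\max_{\chi\in B}\val c_\chi$, and
$$
\Omega_B=\sum_{\chi\in B}(\eps^\delta/c_\chi)|_{\eps=0}\,[M(\chi)]
\in\C\otimes K_0(\cO).
$$
Every simple module with nonzero coefficient in $\Omega_B$ has the same
support as $L(\chi_0)$. In particular, the conditions of
Theorem~\ref{thm51}(3) hold if and only if $\Omega_B$ is a linear
combination of classes of finite-dimensional modules.
\end{prop}

\begin{proof}
The coefficient of $[L]$ is $\sum_\chi m_\chi(\eps^\delta/c_\chi)|_{\eps=0}$.
If it is nonzero, then \eqref{eq41} holds with $a$ a scalar multiple of
$\eps^\delta$. So $P_{\chi,J}(k)\ne0$ for a vertex $J$ of $L$. By
\eqref{eq51} the support of $L(\chi_0)$ contains that of $L$, and
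Theorem~\ref{thm51}(2) gives the other inclusion. Finally $\Omega_B\ne0$.
\end{proof}

For constant $k$, closely related sums were studied by Trinh \cite{T}.

\subsection*{Constant multiplicities}
Let $W$ be a Weyl group and let $k$ be constant. With all $q_s$ equal to
$q$, we have $c_\chi=p_S/D_\chi$, where $D_\chi\in\mathbb Q[q]$ is the
generic degree. Thus
\begin{equation}\label{eq52}
P_{\chi,J}=\frac{p_S}{p_J}\cdot
\frac{\sum_\psi\langle\chi|_{W_J},\psi\rangle D_\psi}{D_\chi}
\in\mathbb Q[q^{\pm1}].
\end{equation}
The polynomial $P_{\chi,\emptyset}=\chi(1)c_\chi$ vanishes only at roots of
unity other than $1$. We may therefore suppose that $k$ is rational, with
denominator $d\ge2$.

Let $\bG$ be the split adjoint group with Weyl group $W$ over a finite
field $\mathbb F_u$, with Frobenius map $F$. Let $\chi_u$ be the unipotent
principal series character of $\bG^F$ labelled by $\chi$. By
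\cite[Theorem~3.2]{BMM}, $\chi_u$ lies in the $d$-Harish-Chandra series of
a $d$-cuspidal pair $(\bL,\lambda)$. Here $\bL$ is the centralizer of a
$\Phi_d$-torus and $\lambda$ is a unipotent character of $\bL^F$. The pair
is unique up to conjugacy, and its type does not depend on $u$. Let
$(\bM,\mu)$ be the ordinary cuspidal support of $\lambda$ in $\bL$. Let
$\bA$ be the maximal split subtorus of the centre of $\bM$, so that
$\bM=C_\bL(\bA)$.

\begin{thm}\label{thm54}
The smallest support in the block of $\chi$ has dimension $\dim\bA$. In
particular, this block has a finite-dimensional simple module if and only
if $\lambda$ is cuspidal and the centre of $\bL$ contains no nontrivial
split torus.
\end{thm}

\begin{proof}
Choose a large prime $p\equiv1\pmod d$, with $p>|W|$, and a prime $u$ of
order $d$ modulo $p$. Taking resultants with $\Phi_d$, we see that for $p$
large $P_{\chi,J}(k)=0$ if and only if the value of \eqref{eq52} at $q=u$
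is zero modulo $p$.

Let $Z$ be the Sylow $p$-subgroup of $Z(\bL)^F$. We use the following facts
from \cite[Theorem~5.24]{BMM} and \cite[Theorem~4.4]{CE}. We have
$C_\bG(Z)=\bL$, and $|\bL^F:Z|/\lambda(1)$ is prime to $p$. Moreover the
central characters satisfy
$\omega_{\chi_u}(z)\equiv\omega_\lambda(\operatorname{Br}z)\pmod p$ for
every central $z\in\Z_{(p)}\bG^F$, where $\operatorname{Br}$ is truncation
to $\bL^F$.

Take $z=\sum_\bP e_{\bU^F}$. Here $\bP$ runs over the $F$-stable parabolic
subgroups of type $J$, $\bU$ is the unipotent radical of $\bP$, and
$e_{\bU^F}$ is the averaging idempotent. The Harish-Chandra restriction of
$\chi_u$ is $\sum_\psi\langle\chi|_{W_J},\psi\rangle\psi_u$. Hence
$\omega_{\chi_u}(z)$ is the value of \eqref{eq52} at $q=u$.

The nontrivial $Z$-orbits of subgroups $\bP$ contribute multiples of $p$ to
$\operatorname{Br}z$. If $Z\subset\bP$, then
$|\bU^F|\equiv|(\bU\cap\bL)^F|\pmod p$. Therefore
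\begin{equation}\label{eq53}
\omega_{\chi_u}(z)\equiv\sum_\bP x_\bP\pmod p,\qquad
x_\bP=|\bL^F:(\bP\cap\bL)^F|\,
\frac{\dim\lambda^{(\bU\cap\bL)^F}}{\lambda(1)},
\end{equation}
where the sum is over the $\bL^F$-orbits of subgroups $\bP\supset Z$. Each
$x_\bP$ is $p$-integral, being a value of $\omega_\lambda$ on the centre of
$\Z_{(p)}\bL^F$.

Since $Z$ is linearly reductive, the components of the fixed locus of $Z$
in $\bG/\bP$ are orbits of $\bL$. So for $\bP\supset Z$, the group
$\bP\cap\bL$ is parabolic in $\bL$, with unipotent radical $\bU\cap\bL$.
Each such orbit contains a point fixed by a given maximal torus of $\bL$.
By Lang's theorem, the sum \eqref{eq53} thus has at most $|W|$ terms.

Choose an $F$-stable maximal torus of $\bP\cap\bL$. Let $\bA'$ be the
connected centre of the Levi subgroup of $\bP$ containing it. This is a
split torus of dimension $\ell-|J|$, and $C_\bL(\bA')$ is a Levi subgroup
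of $\bP\cap\bL$. If $x_\bP\ne0$, then $C_\bL(\bA')$ contains $\bM$ after
conjugation in $\bL^F$, and so $\bA'\subset\bA$. Consequently
$P_{\chi,J}(k)=0$ whenever $\ell-|J|>\dim\bA$.

Now let $J$ be the type of an $F$-stable parabolic subgroup with Levi
subgroup $C_\bG(\bA)$. This parabolic subgroup contains $Z$ and gives a
nonzero term in \eqref{eq53}, and $\ell-|J|=\dim\bA$. For every nonzero
term, $C_\bL(\bA')$ is then conjugate to $\bM$. Harish-Chandra restriction
does not depend on the parabolic subgroup, so all nonzero terms are equal.
Up to a power of $u$, their common value is
$$
|\bL^F:\bM^F|\;m\,\mu(1)/\lambda(1),
$$
where $m$ is the number of constituents of the Harish-Chandra restriction
of $\lambda$ to $\bM$. By the Mackey formula, $1\le m\le|W|$. Since $\mu(1)$
divides $|\bM^F:Z|$ and $|\bL^F:Z|/\lambda(1)$ is prime to $p$, this
$p$-integral number is a $p$-adic unit. The number of nonzero terms is
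positive and less than $p$. Hence $P_{\chi,J}(k)\ne0$, and
Theorem~\ref{thm51} concludes the proof.
\end{proof}

For $\chi=\triv$, the group $\bL$ is the centralizer of a Sylow
$\Phi_d$-torus and $\lambda=1$. The condition then says that $\bL$ is an
anisotropic torus, that is, that $d$ is a regular elliptic number, as in
\cite{VV}. A parallel criterion for the cuspidality of the modular
Steinberg character is given in \cite{GHM}.

\section{Examples}
\label{sec6}

When there are two root lengths, $k_1$ and $k_2$ denote the multiplicities
of the short and of the long roots, and $q_1,q_2$ the corresponding
parameters.

\subsection*{Type $\mathsf G_2$}
Put $\Phi(x)=1+x+x^2$. For $|J|=1$, the two polynomials $P_{\triv,J}$ are
$(1+q_i)\Phi(q_1q_2)$, $i=1,2$, and they divide $P_{\triv,\emptyset}$. For
the other linear characters, invert $q_1$, $q_2$ or both. If $\chi(1)=2$,
each $P_{\chi,J}$ with $J\ne S$ is $c_\chi$ or $2c_\chi$. The product of the
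two such $c_\chi$ is $4q_1^{-2}\Phi(q_1q_2)\Phi(q_1/q_2)$. So $\cH(k)$ has a
nonzero finite-dimensional module if and only if
$$
k_1+k_2\in\pm\tfrac13+\Z,\quad\text{or}\quad
k_1-k_2\in\pm\tfrac13+\Z,\quad\text{or}\quad
k_1,k_2\in\tfrac12+\Z .
$$
This case was conditional in the first version of \cite{De}, and is
contained in \cite{Ch}.

\subsection*{Types $\mathsf B_n$ and $\mathsf D_n$}
Here the finite-dimensional modules are counted in \cite{SV} by means of
Fock spaces. Theorem~\ref{thm51} leads directly to the following arithmetic
condition, in which $\N=\{0,1,2,\dots\}$.

\begin{thm}\label{thm61}
In type $\mathsf B_n$, the algebra $\cH(k)$ has a nonzero
finite-dimensional module if and only if there are $a,b\in\N$ such that
$$
ab\le n,\qquad k_1+(a-b)k_2\in\tfrac12+\Z,\qquad (n-ab)k_2\in\Z .
$$
The same holds in type $\mathsf D_n$, with $k_1=0$ and $k_2=k$.
\end{thm}

\begin{proof}
The algebra of type $\mathsf B_n$ with $k_1=0$ is the crossed product of
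that of type $\mathsf D_n$ by $\Z/2\Z$. So it suffices to treat
$\mathsf B_n$. Write $q=q_2$ and $(Q_0,Q_1)=(q_1,-1)$. The characters are
labelled by bipartitions $\lambda=(\lambda^0,\lambda^1)$ of $n$. By
\cite{CJ1}, up to a unit,
$$
c_\lambda=(q-1)^{-n}\prod_{r,t\in\{0,1\}}\ \prod_{x\in\lambda^r}
\bigl(q^{h_{rt}(x)}Q_r/Q_t-1\bigr),
$$
where the $h_{rt}(x)$ are integers and $h_{rr}$ is the hook length.

First take $W_J=S_n$. The restriction of $\lambda$ to $S_n$ is induced from
$\lambda^0\otimes\lambda^1$. Since the form $T_w\mapsto\delta_{w,1}$
restricts to the same form on parabolic subalgebras, we get
$P_{\lambda,J}=c_\lambda/(c_{\lambda^0}c_{\lambda^1})$. Up to a unit, this
is the product of the factors with $r\ne t$. So we may assume that, after
specialization, $q_1=-q^s$ for some $s\in\Z$. If $q=1$, the condition of
the theorem holds with $a=b=0$. In this case every $p_S/p_J$, $J\ne S$,
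vanishes, being divisible by $1+q_1q^{n-1}$.

Suppose now that $q$ has order $e\in\{2,3,\dots,\infty\}$. Give the box
$(i,j)$ the residue $s+j-i$ if it lies in $\lambda^0$, and $j-i$ if it lies
in $\lambda^1$. Residues are taken modulo $e$, or in $\Z$ if $e=\infty$.
Let $\beta_i$ be the number of boxes of $\lambda$ of residue $i$, and put
$$
\mu_i=\delta_{i,0}+\delta_{i,s}+\beta_{i-1}-2\beta_i+\beta_{i+1},
\qquad\text{so that }\textstyle\sum_i\mu_i=2 .
$$
The $\beta_i$ are determined by the action of the centre of $\sH$, so they
depend only on the block of $\lambda$. We claim that this block has a
finite-dimensional simple module if and only if all $\mu_i\ge0$.

Suppose that some $\mu_i<0$, and let $J$ be of type $\mathsf B_{n-1}$. By
the $\mathfrak{sl}_2$ relation of \cite[Theorem~5.27 and \S7.2]{CR}, every
$\sH$-module $Y$ of residue content $\beta$ is a summand of
$\sH\otimes_{\sH_J}Y$. By Lemmas~\ref{lem21} and~\ref{lem41}, $\Res_J$ then
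kills no simple module of the block.

Suppose instead that all $\mu_i\ge0$. As $k'$ is generic, $\val c_\lambda$
is the number of vanishing factors in the product above. By \cite{CJ2} this
number is
$$
\val c_\lambda=\beta_0+\beta_s-\tfrac12\textstyle\sum_i(\beta_i-\beta_{i+1})^2 .
$$
A proper parabolic subgroup is a product of $W(\mathsf B_m)$, $m<n$, and of
symmetric groups of total degree $n-m$. A constituent $\psi$ of the
restriction of $\lambda$ consists of a bipartition $\nu\subset\lambda$ of
$m$ and of partitions of total size $n-m$. These partitions have at most
$(n-m)/e$ hooks of length divisible by $e$. Thus
$\val c_\psi\le\val c_\nu+(n-m)/e$. Let $\gamma_i$ count the boxes of
$\lambda\smallsetminus\nu$ of residue $i$. Then
\begin{align*}
\val c_\lambda-\val c_\nu
&=\textstyle\sum_i\mu_i\gamma_i+\tfrac12\sum_i(\gamma_i-\gamma_{i+1})^2\\
&\ge2\min\gamma+(\max\gamma-\min\gamma)>(n-m)/e .
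\end{align*}
So every term of $P_{\lambda,J}$ vanishes at $\eps=0$, and
Theorem~\ref{thm51} proves the claim.

It remains to find the $n$ for which all $\mu_i\ge0$ is possible. Assume
that this holds. Subtract $j=\min\beta$ from all the $\beta_i$ and, if $e$
is finite, cut the circle of residues at a zero. We obtain a finitely
supported function $f:\Z\to\N$. Its slope can decrease only by one unit at
a lift of $0$ and by one unit at a lift of $s$, these two points possibly
coinciding. If $f\ne0$, its slope has to become positive, then negative,
then zero. So the graph of $f$ is a trapezoid with slopes $1,0,-1$, whose
top joins those two points. Let $a$ be its height and $b-a$ the length of
its top. Then $\sum f=ab$ and $b-a\equiv\pm s$. If $f=0$, take $a=0$ and
$b=|s|$. In both cases $n-ab$ is a nonnegative multiple of $e$, and is zero
if $e=\infty$. After exchanging $a$ and $b$ if necessary, we have
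$$
q_1=-q^{b-a},\qquad q^{n-ab}=1,
$$
which is the stated condition.

Conversely, given such $a$ and $b$, take $s=b-a$ and
$\lambda^1=\emptyset$. Let $\lambda^0$ be the rectangle with $b$ rows of
length $a$, with $n-ab$ more boxes in the first row. Then
$\mu_i=\delta_{i,s+a}+\delta_{i,s-b}\ge0$.
\end{proof}

\subsection*{Types $\mathsf E_7$ and $\mathsf E_8$}
In a simply laced type, the reflection representation has generic degree
$\sum_iq^{m_i}$, where the $m_i$ are the exponents. Let
$m_1(J),\dots,m_\ell(J)$ be the exponents of $W_J$, completed by zeros.
Then \eqref{eq52} gives
$$
P_{\fa,J}=\frac{p_S}{p_J}\cdot\frac{\sum_iq^{m_i(J)}}{\sum_iq^{m_i}} .
$$
Take $d=10$ in type $\mathsf E_7$, or $d=18$ in type $\mathsf E_8$. At a
primitive $d$-th root of unity, $\sum_iq^{m_i}=q-q^2\ne0$. The factor
$p_S/p_J$ vanishes for all $J\ne S$, except for $J$ of type $\mathsf D_6$,
respectively $\mathsf E_7$. For that $J$ the numerator is
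$$
1+q+q^3+2q^5+q^7+q^9,\quad\text{resp.}\quad
1+q+q^5+q^7+q^9+q^{11}+q^{13}+q^{17},
$$
and it vanishes too. So finite-dimensional modules exist for these two
denominators, although they are not regular.

In type $\mathsf E_8$, every regular $d\ge2$ is elliptic. The other $d\ge2$
dividing a degree are $7$, $9$, $14$ and $18$. Their proper $d$-split Levi
subgroups have types $\mathsf A_1$, $\mathsf A_2$, $\mathsf A_1$ and
${}^2\mathsf A_2$ \cite{BMM}, and only the last has a cuspidal unipotent
character. Theorem~\ref{thm54} thus shows, without decomposition matrices,
that $\cH(k)$ has a nonzero finite-dimensional module exactly when $k$ is
rational with denominator
$$
2,\ 3,\ 4,\ 5,\ 6,\ 8,\ 10,\ 12,\ 15,\ 18,\ 20,\ 24\ \text{or}\ 30 .
$$

\end{document}
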